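# A Short Proof of the Strong Dichotomy for Covering Graphs with Simple Degree Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, the problem $H$-Cover is to recognize the graphs that cover $H$. Bok, Fiala, Jedličková, Kratochvíl, and Seifrtová classified its complexity for coloured mixed multigraphs with semi-edges whose degree partition has classes of size at most two. Each such problem is polynomial on all inputs or NP-complete on simple ones. We give a short proof of this theorem that uses no earlier hardness result on covers. All hard targets are handled by two reductions, one from edge-colouring and one from satisfiability. A single counting argument replaces the main case analysis of the original proof.

## 1 Introduction

A covering projection is a graph homomorphism that is bijective around every vertex. Abello, Fellows, and Stillwell [1] asked how the complexity of the following problem depends on the fixed target $H$.

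> **Problem:** $H$-Cover
> **Input:** A graph $G$.
> **Question:** Is there a covering projection from $G$ to $H$?

Graphs may have colours, directed and undirected edges, parallel edges, loops and semi-edges. The Strong Dichotomy Conjecture [4] predicts that whenever $H$-Cover is not polynomial, it is NP-complete already on simple graphs. The results closest to our subject are the following. A *block* is a class of the degree partition of $H$.

1. Simple undirected targets with blocks of size at most two are polynomial, by a reduction to 2-Sat [13].
2. Targets on at most two vertices are classified in [14] and, with semi-edges, in [3].
3. Bok, Fiala, Jedličková, Kratochvíl, and Seifrtová [6] generalized both results by Theorem 1 below, together with a description of the hard targets.
4. Klavík, Klavíková, and Kratochvíl [11] recently proved the conjecture for all connected targets without semi-edges, using the CSP dichotomy theorem.

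**Theorem 1** ([6]). *Let $H$ be a graph in which every block has at most two vertices. Then $H$-Cover is solvable in polynomial time for arbitrary inputs, or it is NP-complete for simple inputs.*

The hardness proof in [6] imports the one- and two-vertex cases from [3, 5] and bounded-occurrence satisfiability problems from [12]. Its main difficulty is a subgraph called $FW(2)$. The possible surroundings of this subgraph are sorted into 25 graphs and families, which need about a dozen gadgets. Theorem 1.3 of [11] gives a second hardness proof when there are no semi-edges. It is designed for blocks of any size and takes more than thirty pages, passing through cherry gadgets, amplifiers and equality wires.

We prove Theorem 1 and the description of the hard targets, with semi-edges and disconnected targets included. The savings are these.

- One construction (Lemma 14) handles $FW(2)$, whatever surrounds it.
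- One reduction (Proposition 15) handles every case in which the difficulty is to choose the images of vertices. Directions, loops and semi-edges play no part in it.
- Paths of vertices of degree two are never contracted, and the two vertices of a block need not be exchangeable by an automorphism.

Several tools are borrowed, though we prove them all. Multicovers and the splitting of a vertex are due to Kratochvíl, Proskurowski, and Telle [15]; see also [4]. Lemmas 10 and 16 are versions with semi-edges of the Generalized Multicover Lemma and the Partial Completion Lemma of [11], and the plan of building partial covers first and completing them afterwards appears there too. The algorithm in Section 3 is essentially that of [6].

## 2 Preliminaries

### 2.1 Definitions

We use the standard language of darts, which is equivalent to that of [6] (see [3]).

**Definition 2.** A *graph* consists of a finite nonempty set of vertices, a finite set of *darts*, each having a vertex as its *tail*, and an involution $e\mapsto\bar e$ on the darts, called *reversal*. The *head* of $e$ is the tail of $\bar e$. The sets $\{e,\bar e\}$ are the *edges*. An edge is a *semi-edge* if $e=\bar e$, and a *loop* if it has two darts with the same tail. Vertices and darts are coloured. The darts of an undirected edge of colour $\alpha$ have colour $\alpha$, and those of a directed edge have colours $\alpha^+$ and $\alpha^-$.

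The darts *at* $v$ are those with tail $v$, and their number is the *degree* of $v$. A graph is *simple* if it has no loops, no semi-edges and at most one edge between any two vertices. A *perfect matching* is a set of edges, possibly including semi-edges, with exactly one dart at every vertex.

**Definition 3.** A *homomorphism* maps vertices to vertices and darts to darts, preserving colours, tails and reversal. It is *locally injective* (*locally bijective*) if it maps the darts at each vertex injectively (bijectively) to the darts at its image. A *covering projection* is a locally bijective homomorphism whose *fibres*, the preimages of vertices, all have the same size.

Under a locally bijective homomorphism, a dart has as many preimages as its tail, and as many as its reverse. So the fibre size is constant on each component of the target. In particular, a connected graph is mapped onto one component.

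A vertex partition is *equitable* if any two vertices in a class have the same colour and send equally many darts of each colour to each class. Every equitable partition refines a coarsest one, the *degree partition*, which is computable in polynomial time [7]. From now on $H$ is fixed and its blocks have size at most two.

The *type* of a dart of $H$ is the triple $t=(A,\alpha,B)$, where $A$ is the block of its tail, $\alpha$ is its colour and $B$ is the block of its head. We speak of a *$t$-dart* and a *$t$-edge*, and say that $t$ leads from $A$ to $B$. The reverse darts have a common type $\bar t$. All vertices of $A$ have the same number $d_t$ of $t$-darts.

**Definition 4.** In a *typed graph*, every vertex is assigned a block $A$ of its own colour and is called an *$A$-vertex*. This gives each dart a type. We require that only types of $H$ occur and that no vertex has more than $d_t$ darts of type $t$. The graph is *full* if every $A$-vertex has the same degree as the vertices of $A$. A *partial cover* of a typed graph is a locally injective homomorphism to $H$ that sends every vertex into its block.

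**Lemma 5** (cf. [14]). *A graph $G$ has at most one full typing, and in polynomial time we can find it or see that there is none. Every locally bijective homomorphism $G\to H$ is a partial cover for this typing.*

*Proof.* A locally bijective homomorphism $f$ gives a full typing: assign to $v$ the block of $f(v)$. Given any full typing, each block $A$ together with the $A$-vertices is a class of an equitable partition of the disjoint union $G+H$. So the $A$-vertices lie in the class of the degree partition of $G+H$ that contains $A$. This class meets no other block, because the partition restricts to an equitable partition of $H$. Hence the degree partition of $G+H$ determines the typing. ∎

We use the following classical results.

- A $k$-regular bipartite multigraph decomposes into $k$ perfect matchings (König). A $2k$-regular multigraph without semi-edges decomposes into $k$ two-factors (Petersen). See [18].
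- Perfect Matching [8] and 2-Sat [2] are solvable in polynomial time.
- For every $k\ge3$, it is NP-complete to decide whether a simple $k$-regular graph is $k$-edge-colourable [10, 17].
- Given triples of Boolean variables, it is NP-complete to decide whether some assignment makes exactly one variable of each triple true (1-in-3-Sat). The same holds with "one or two" in place of "exactly one" (NAE-3-Sat) [19].

### 2.2 The classification

A type $t$ is *split* if some vertex of $H$ has two $t$-darts with different heads.

**Observation 6.** *Let $t$ be a split type from $A$ to $B=\{r,g\}$. There are integers $b\ge c\ge1$ with $b+c=d_t$ such that one of the following holds.*

- *$|A|=1$, $b=c$, and the vertex of $A$ sends $b$ darts of type $t$ to each of $r$ and $g$.*
- *$|A|=2$, one vertex of $A$ sends $b$ darts of type $t$ to $r$ and $c$ to $g$, and the other sends $c$ to $r$ and $b$ to $g$.*

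*If $d_t\ge 3$, then either $d_{\bar t}\ge3$, or $|A|=1$, $d_t=4$ and $d_{\bar t}=2$.*

*Proof.* Each of $r$ and $g$ is the head of exactly $d_{\bar t}=|A|d_t/2$ darts of type $t$. ∎

The *core* of $H$ is what remains after repeatedly deleting vertices of degree at most one. The deletion can be done a whole block at a time, since the remaining blocks always form an equitable partition. If $t$ is split and $d_t\ge 3$, the $t$-edges alone keep $A\cup B$ in the core.

**Definition 7.** A type $t$ from $A$ to $B$ with $d_t\ge3$ is

- *harmful* if it is split and $d_{\bar t}\ge 3$, or if it is not split and some vertex has at least two semi-edges of type $t$;
- *dangerous* if it is split and $d_{\bar t}=2$.

A type is *hard* if it is harmful, or if it is dangerous and the vertices of $B$ have degree at least three in the core.

**Theorem 8.** *Let $H$ be a graph, connected or not, whose blocks have at most two vertices.*

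1. *If $H$ has no hard type, then $H$-Cover is solvable in polynomial time for arbitrary inputs.*
2. *If $H$ has a hard type, then $H$-Cover is NP-complete for simple inputs.*

The words "harmful" and "dangerous" are taken from [6]. Section 4.5 matches them with the lists given there.

## 3 Proof of Theorem 8 — polynomial cases

We first recall when a map on vertices extends to darts (cf. [3, 14]).

**Lemma 9.** *Let $G$ be full, and let $f$ send every vertex of $G$ into its block. Then $f$ extends to a locally bijective homomorphism if and only if both of the following hold.*

- *(D) For every type $t$ and all $v\in V(G)$ and $h\in V(H)$, the number of $t$-darts from $v$ to $f^{-1}(h)$ equals the number of $t$-darts from $f(v)$ to $h$.*
- *(M) If $t=\bar t$ and $h$ has exactly $s$ semi-edges of type $t$, then the graph of $t$-edges on $f^{-1}(h)$ has $s$ disjoint perfect matchings that together contain all its semi-edges.*

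*Proof.* Both conditions are necessary; in (M), take the preimages of the semi-edges.

Conversely, consider the $t$-darts from $f^{-1}(h)$ to $f^{-1}(h')$. If $t\ne\bar t$ or $h\ne h'$, view them as the edges of a bipartite graph with tails on one side and heads on the other. This graph is regular by (D). König's theorem gives one perfect matching for each $t$-dart from $h$ to $h'$, which defines $f$ on these darts and their reverses.

If $t=\bar t$ and $h=h'$, map the matchings from (M) to the semi-edges. By (D) and Petersen's theorem, the other edges form one two-factor for each loop of type $t$ at $h$. Orient the cycles of each two-factor and map them around its loop. ∎

Suppose that $H$ has no hard type. The algorithm has four steps.

*Step 1. Components.* It suffices to decide whether a connected graph has a locally bijective homomorphism onto a given component of $H$. Indeed, we can then process the components of the input one by one, keeping the set of attainable vectors of fibre sizes. There are polynomially many such vectors, and we accept if a constant one is attainable at the end. So let $G$ be connected, and allow only images in the given component. Compute the full typing of $G$, and answer no if there is none.

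*Step 2. Passing to the core.* If $G$ has at most two vertices, use brute force. Otherwise let $C$ be a block of degree at most one. As $G$ is connected, its $C$-vertices are leaves attached to vertices of another block. Delete them from $G$, and delete $C$ from $H$, keeping all other blocks and types. The answer is unchanged, because the deleted edges at a vertex can be mapped by any bijection. Repeat until $H$ is its own core.

*Step 3. Dangerous types.* Let $t$ be a dangerous type from $A=\{a\}$ to $B=\{r,g\}$. Since $t$ is not hard, a $B$-vertex has two $\bar t$-darts and no others. So its image matters only in condition (D) for $t$. Regard the $B$-vertices as the edges of a 4-regular multigraph on the $A$-vertices. Split it into two two-factors, and send one to $r$ and the other to $g$. This satisfies (D) for $t$.

*Step 4. A 2-Sat formula.* Every other vertex has at most two possible images. It is therefore enough to express the rest of (D) and (M) by constraints on at most two vertices each.

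Consider (D). If $t$ is not split, it says that for every $t$-dart from $v$ to $w$, the $t$-darts at $f(v)$ have head $f(w)$. If $t$ is split, then $d_t=2$, and it says that the heads of the two $t$-darts at any vertex have different images.

Now assume (D), and consider (M) for a type $t=\bar t$ within a block $A$. If $t$ is split, each vertex of $A$ has exactly one $t$-dart to itself, necessarily a semi-edge, and (M) follows from (D). If every $t$-edge joins the two vertices of $A$, then (M) is void. Otherwise every $t$-edge of $H$ is a loop or a semi-edge. Each component $X$ of the $t$-edges of $G$ is then mapped to a single vertex $h$, and (M) only restricts the choice of $h$. Since $t$ is not harmful, there are three possibilities for the number $s$ of semi-edges of type $t$ at $h$.

- If $s=0$, then $X$ must have no semi-edge.
- If $s=1$, then no vertex of $X$ may have two semi-edges, and the vertices without one must induce a graph with a perfect matching.
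- If $s=d_t=2$, then $X$ must not be an odd cycle (a loop is a cycle of length one).

Each test takes polynomial time. This proves Part 1. ∎

## 4 Proof of Theorem 8 — NP-hard cases

### 4.1 A multicover

The gadgets are cut from one fixed graph. Its construction follows Leighton's proof of the common cover theorem [16], and a standard voltage construction [9] makes it simple.

**Lemma 10.** *There is a simple bipartite full graph $M$ that has, for every block $A$, an $A$-vertex $u_A$ with the following property. For each $h\in A$, every type-preserving bijection from the darts at $u_A$ to the darts at $h$ extends to a covering projection $M\to H$.*

*Proof.* For each block $A$, let $S_A$ be the set of darts at one fixed vertex of $A$. A *chart* of $A$ is a vertex $h\in A$ together with a type-preserving bijection $\theta$ from $S_A$ to the darts at $h$. Choose $k$ so that no block has more than $k$ charts.

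We first build a graph $M_0$. Its $A$-vertices are the $k$-tuples of charts of $A$, each repeated equally often. Choose the repetitions so that there are $n|A|$ of these vertices, with $n$ independent of $A$. For each $e\in S_A$, the vertex $(\theta_1,\dots,\theta_k)$ gets a dart of the same type as $e$, with *label* $(\theta_1(e),\dots,\theta_k(e))$.

Let $D_t$ be the set of $t$-darts of $H$. We have created $n|D_t|$ darts of type $t$, and by symmetry all labels in $D_t^k$ occur equally often. As $|D_t|=|D_{\bar t}|$, the labels $(e_1,\dots,e_k)$ and $(\bar e_1,\dots,\bar e_k)$ occur equally often. Define reversal by pairing off the darts with these two labels. If the two labels coincide, make the darts semi-edges.

Each coordinate is now a covering projection $M_0\to H$ with fibres of size $n$. A vertex whose tuple lists all charts of $A$ has the required property.

Let $Z$ be a direct sum with one summand $\mathbb Z_2$ for each semi-edge of $M_0$ and one summand $\mathbb Z_4$ for each other edge. For each dart $e$ choose a generator $\gamma(e)$ of the summand of its edge, with $\gamma(\bar e)=-\gamma(e)$. The graph $M$ has vertices $(v,z)$ and darts $(e,z)$ for $z\in Z$. If $e$ has tail $v$, then $(e,z)$ has tail $(v,z)$ and reverse $(\bar e,z+\gamma(e))$.

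The elements $\gamma(e)$ are distinct and nonzero, so $M$ is simple. The parity of the coordinate sum of $z$ is a bipartition. Forgetting $z$ is a covering projection $M\to M_0$, so $M$ inherits the required property. ∎

### 4.2 Hard types that are not split

The next statement is known from [3]. We include a short proof.

**Lemma 11.** *Let $d\ge3$ and $2\le s\le d$, with $d-s$ even. It is NP-hard to decide whether a connected simple $d$-regular graph $X$ has $s$ disjoint perfect matchings.*

*Proof.* Let $k=\max(s,3)$. A simple $k$-regular graph $Y$ is $k$-edge-colourable if and only if it has $s$ disjoint perfect matchings.

We may assume that $Y$ is connected. A component of odd order makes the answer no. Two components of even order can be merged by taking edges $xy$ and $x'y'$, one on a cycle of each, and replacing them by $xx'$ and $yy'$. This preserves colourability, since a perfect matching uses both new edges or neither.

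If $d=k$, take $X=Y$. Otherwise $s\le d-2$. Obtain $J$ from $K_{d,d}$ by replacing two edges $wy,wz$ by the edge $yz$. Then $w$ has degree $d-2$, and $J$ still has $d-2$ disjoint perfect matchings. To form $X$, take two copies of $Y$. For each vertex $v$ of $Y$ add $d-k$ copies of $J$, and join the vertex $w$ of each to both copies of $v$.

Since $J-w$ has odd order, every perfect matching of $X$ matches each $w$ inside its own copy of $J$. So $X$ has $s$ disjoint perfect matchings if and only if $Y$ does. ∎

**Proposition 12.** *If $H$ has a hard type $t$ that is not split, then $H$-Cover is NP-hard for simple inputs.*

*Proof.* All $t$-edges are loops and semi-edges within one block $A$. Let $h\in A$ have the largest number $s\ge 2$ of semi-edges of type $t$. Let $X$ be an instance of Lemma 11 with $d=d_t$.

Take $|V(X)|$ copies of $M$ and delete their $t$-edges. For each $A$-vertex of $M$, place a copy of $X$, made of $t$-edges, on the copies of that vertex. The resulting graph $G$ is simple and full.

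A covering projection $G\to H$ sends some $A$-vertex to $h$. As $X$ is connected, it sends a whole copy of $X$ to $h$. The preimages of the semi-edges give $s$ disjoint perfect matchings of $X$.

Conversely, suppose that $X$ has such matchings. Use the same covering projection on all copies of $M$. Each copy of $X$ then lies over a single vertex, which has $s'\le s$ semi-edges of type $t$. Map $s'$ of the matchings to these, and map the other edges to the loops by Petersen's theorem. ∎

### 4.3 Split hard types

Fix a split hard type $t$ from $A$ to $B=\{r,g\}$, where possibly $A=B$. Let $b\ge c\ge1$ be as in Observation 6. Then $b\ge2$ and $d_{\bar t}\ge2$. In this subsection we work only with partial covers, so vertices need not have full degree.

Write $u=u_B$. Let $Q$ be the set of $B$-vertices on the same side of the bipartition of $M$ as $u$, and let $P$ be the set of $A$-vertices on the other side. The reverses of the $t$-darts at $P$ are exactly the $\bar t$-darts at $Q$. Take the subgraph formed by these darts, and split $u$ into $d_{\bar t}$ leaves. We call the result a *link*, and choose two of these leaves as its *ends*.

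The following count is in the spirit of [4, 15]. The "limping tripod" of [6] plays the same role for dangerous types.

**Lemma 13.** *Every partial cover of a link gives its ends the same image. Conversely, any two distinct $\bar t$-darts at a vertex of $B$ are the images of the darts at the two ends under some partial cover.*

*Proof.* The second claim follows from Lemma 10.

Consider a covering projection of $M$ and a $t$-dart of $H$ from $a$ to $h$. Its preimages at $P$ match the vertices of $P$ over $a$ with the vertices of $Q$ over $h$. Every $a\in A$ has $t$-darts to both $r$ and $g$. Hence $|P|=N|A|$ and $|Q|=2N$ for some integer $N$.

Now take any partial cover of the link. Let $p_a$ count the vertices of $P$ over $a$, and let $q_h$ count the vertices of $Q\setminus\{u\}$ over $h$. A $t$-dart from $a$ to $h$ has $p_a$ preimages at $P$. Exactly $q_h$ of them have their head in $Q\setminus\{u\}$, so $p_a-q_h\ge0$ of them lead to the new leaves.

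Since $q_r+q_g=2N-1$, we may assume by symmetry that $q_g\ge N$. Then $p_a\ge q_g\ge N$ for all $a\in A$, and $|P|=N|A|$ forces equality throughout. So none of the new leaves is mapped to $g$. ∎

To *chain* a sequence of $B$-vertices means to make every two consecutive ones the ends of a new link. Chained vertices have the same image under every partial cover.

**Lemma 14** (variable gadget). *For every $m$ we can construct, in time polynomial in $m$, a simple typed graph with distinct $B$-vertices $v_1,\dots,v_m$ such that:*

1. *every partial cover gives $v_1,\dots,v_m$ the same image;*
2. *for every $h\in B$ and all $\bar t$-darts $e_1,\dots,e_m$ at $h$, some partial cover sends each $v_j$ to $h$ and sends no dart at $v_j$ to $e_j$.*

*Proof. Case 1: $t$ is harmful.* Chain $v_1,\dots,v_m$. For the second property, map the links in order. At $v_j$ choose a $\bar t$-dart $e$ at $h$ that differs from $e_j$ and from the dart used there by the previous link. This is possible as $d_{\bar t}\ge3$. At $v_{j+1}$ choose one that differs from $e$ and $e_{j+1}$, and apply Lemma 13.

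*Case 2: $t$ is dangerous.* Here $A$ is a single vertex, and chaining uses up both $\bar t$-darts of a vertex. We will chain all $B$-vertices of a suitable graph except one, and the last one will follow by counting.

Let $H^-$ be the core of $H$ without its $t$-edges. Delete from $M$ the $t$-edges and the vertices whose blocks are outside the core, and let $K$ be the component containing $u$. Every partial cover of $K$ maps it locally bijectively onto a component of $H^-$. By Lemma 10 there are partial covers $f_r$ and $f_g$ of $K$ that send $u$ to $r$ and to $g$, respectively.

We may assume that $K$ has a $B$-vertex other than $u$. Suppose it has none. Then $f_r$ and $f_g$ map onto different components, so $K$ has no $A$-vertex. Thus every vertex other than $u$ has the degree that its block has in the core, which is at least two. The degree of $u$ is at least one, because $t$ is hard. So $K$ contains a cycle. Replace $K$ by the connected double cover obtained from two copies of $K$ by crossing the two copies of an edge of this cycle. Let $u$ be either of its two copies, and lift $f_r$ and $f_g$.

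Now take copies $K_1,\dots,K_m$ of $K$. For every $B$-vertex $w\ne u$ of $K$, chain the $m$ copies of $w$. Let $v_j$ be the copy of $u$ in $K_j$.

The restrictions of a partial cover to the graphs $K_j$ agree on all $B$-vertices other than $u$. There is such a vertex, so they all map onto the same component of $H^-$. Hence they all send the same number of vertices to $r$, and so they agree on $u$ as well.

For the second property, use $f_h$ on every $K_j$. In each link between copies of $w$, map the dart at the first end to the first $\bar t$-dart at $f_h(w)$, and the dart at the second end to the second. The vertices $v_j$ have no $\bar t$-darts at all. ∎

**Proposition 15.** *It is NP-hard to decide whether a simple typed graph has a partial cover.*

*Proof.* We reduce from NAE-3-Sat if $b-c\in\{1,2\}$, and from 1-in-3-Sat otherwise. Add two new variables $T$ and $F$. Represent each variable by a gadget from Lemma 14, with a separate vertex $v_j$ for each of its occurrences in the lists below. The common image of these vertices is the *value* of the variable.

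A *test* on a list of $b+c$ occurrences is a new $A$-vertex with a $t$-dart to each of them. By Observation 6, the test and its darts can be mapped locally injectively if and only if one value occurs $b$ times in the list and the other $c$ times. By the second property in Lemma 14, any such choices at the tests extend to the variable gadgets.

We write $T^i$ for $i$ occurrences of $T$. First add a test on $(F^b,T^c)$, which says exactly that $T$ and $F$ have different values. Call a variable *true* if it has the value of $T$. Each triple $(x,y,z)$ is encoded as follows.

*Case 1: $b-c\ne2$.* Add a test on $(x,y,z,F^{b-2},T^{c-1})$. It requires the number of true variables among $x,y,z$ to be $1$ or $1+b-c$. This means "one or two" if $b-c=1$, and "exactly one" if $b=c$ or $b-c\ge3$.

*Case 2: $b-c=2$.* Add a single new $B$-vertex $w$ and $c+1$ tests on $(x,y,z,w,F^{c-1},T^{c-1})$, all adjacent to this same $w$.

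In a partial cover these tests see the same values. As $b\ne c$, they have the same image $a$. The image of $w$ therefore receives at least $c+1$ darts of type $t$ from $a$, so it is the value that occurs $b=c+2$ times in the list. Hence exactly two of $x,y,z$ have this value.

Conversely, if $x,y,z$ are not all equal, give $w$ their majority value. Map the tests to the vertex $a$ that sends $b$ darts of type $t$ to this value. Map the $c+1\le b$ darts leading to $w$ to distinct ones among them, and complete the bijection at each test.

In both cases the graph is simple and typed, and it has a partial cover if and only if the instance is satisfiable. ∎

### 4.4 Garbage collection

It remains to supply the missing darts.

**Lemma 16.** *From a simple typed graph $\Gamma$ we can construct in polynomial time a simple graph $G$ that covers $H$ if and only if $\Gamma$ has a partial cover.*

*Proof.* For every vertex $v$ of $\Gamma$ take a copy $M_v$ of $M$. If $v$ is an $A$-vertex, identify it with the vertex $u_A$ of this copy. Assign to the darts of $\Gamma$ at $v$ distinct darts of the same types at $v$ in $M_v$.

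Consider an edge of $\Gamma$, with a $t$-dart from $v$ to $w$. Its two darts are assigned a $t$-dart $v\to v'$ in $M_v$ and a $\bar t$-dart $w\to w'$ in $M_w$. Replace the $t$-darts
$$v\to v',\quad w'\to w\qquad\text{by}\qquad v\to w,\quad w'\to v',$$
and their reverses accordingly. Doing this for every edge gives a full graph $G$ that contains $\Gamma$. It is simple, because two copies of $M$ are joined by two disjoint edges or by none.

By Lemma 5, a covering projection of $G$ restricts to a partial cover of $\Gamma$.

Conversely, let $f$ be a partial cover of $\Gamma$. By Lemma 10, each $M_v$ has a covering projection that sends $v$ to $f(v)$ and, for each dart $e$ of $\Gamma$ at $v$, sends the dart assigned to $e$ to $f(e)$. In each replacement above, the two old $t$-darts then have the same image. Give this image to both new $t$-darts. The result is a locally bijective homomorphism $G\to H$. Its fibres have equal size, since this holds in every $M_v$. ∎

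*Proof of Part 2 of Theorem 8.* The problem is clearly in NP. If the hard type is not split, apply Proposition 12. If it is split, apply Proposition 15 and Lemma 16. ∎

### 4.5 Proof of Theorem 1

Either $H$ has a hard type or it has none, so Theorem 1 follows from Theorem 8. ∎

We also recover the explicit classification of [6]. The nonempty monochromatic uniblock and interblock graphs considered there are the graphs formed by the $t$-edges, for the various types $t$. In the notation of [6], they correspond to Definition 7 as follows.

| The type $t$ or $\bar t$ is | Graph of $t$-edges | Name in [6] |
|---|---|---|
| harmful, not split | $F(s,\ell)$ with $s\ge2$, $s+\ell\ge3$, alone or as one of two components | harmful |
| harmful, split | $W(k,m,\ell,p,q)$ with $\ell\ge1$, $k+2m\ge1$, $k+2m+\ell\ge3$; $WD(b,c,b)$ or $WW(b,c)$ with $b,c\ge1$, $b+c\ge3$; $FW(c)$ with $c\ge3$ | harmful |
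| dangerous | $FW(2)$ | dangerous |

All other such graphs, including the dipoles $W(0,0,\ell,0,0)$, are on the harmless list of [6].

If all these graphs are harmless, there is no hard type and $H$-Cover is polynomial. A harmful graph gives a hard type. So does a dangerous graph when $H$ has minimum degree at least three, because $H$ is then its own core. These are the three assertions of the classification theorem of [6].

## 5 Concluding remarks

The proofs of Lemmas 5, 10 and 16 do not use the bound on the size of blocks. Thus, for every target, with or without semi-edges, hardness for simple inputs can be proved with gadgets that are not full.

The bound is used in two essential ways. It makes the choice of an image Boolean. It also ensures that a split type joins every vertex of $A$ to every vertex of $B$, which keeps the count in Lemma 13 short. Both fail for larger blocks, and our argument does not replace the constructions of [11] there.
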